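# Absence of Kolmogorov energy flow on superpolynomial times in the kicked nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy flow from large to small scales is studied analytically for the kicked nonlinear Schrödinger equation on a ring. It is proved that a weak kick of amplitude $k$ creates no such flow from the uniform state during $k^{-r}$ kicks, for any fixed $r$. The wave remains close to a quasiperiodic motion and localized in momentum. This holds for every kick period, including quantum resonances, and for most values of the nonlinearity $\beta>-\pi/2$, which need not be small. For $\beta<-\pi/2$ the energy reaches a value independent of $k$ in a time of order $\ln(1/k)$.

## 1 Introduction

In the Kolmogorov picture of turbulence, energy pumped into long waves is carried by nonlinearity to short ones [1,2]. Shepelyansky [3] argued that in a finite system this flow is blocked below a chaos border, by Anderson localization and Kolmogorov-Arnold-Moser (KAM) integrability. His main test was the kicked nonlinear Schrödinger equation (KINSE), introduced in [4]. In his simulations, which reached $10^6$ to $10^7$ kicks, a weak kick at moderate nonlinearity gave only quasiperiodic oscillations of energy. A strong kick at the same nonlinearity gave subdiffusive growth.

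Subdiffusion was examined further in [5]. The weak kick regime was studied numerically and in few-mode and Bogoliubov approximations, which revealed narrow resonances where the condensate is unstable [6,7]. These works do not control the full equation on long times.

The rigorous results concern neighbouring problems. Bourgain proved localization for typical linear rotators with a weak kick [8]. Shi and Wen proved it at all couplings for the nearest-neighbour tangent model [9]. For disordered nonlinear lattices, localization is known to persist on superpolynomial times [10,11], but there the interaction is local on the lattice and weak. In the KINSE it couples all momenta. Faou, Gauckler and Lubich proved stability of plane waves on arbitrary polynomial times for the equation without driving [12]. Their extension to a discrete time map, the split-step scheme, uses a frequency cutoff tied to the time step [13]. The KINSE has no such cutoff. To our knowledge, no superpolynomial bound on its energy has been proved.

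In this work such a bound is obtained for the model and initial state of [3]. The reduction near the condensate follows [12]. The plan of combining an approximate quasiperiodic solution with a bound on the linearized flow appears in Wang [14]. The main new step is the control of pair creation at all momenta, which works even when the linear phases are dense on the circle.

## 2 An example from the quantum resonance

A small kick does not by itself prevent energy flow. Without nonlinearity and at period $T=4\pi$, the free evolution between kicks is the identity. The uniform state becomes $e^{ikt\cos x}$ after $t$ kicks, and its second moment in momentum is $k^2t^2/2$. This is the quantum resonance [15].

Nonlinearity detunes this resonance by replacing $n^2/2$ with the Bogoliubov frequencies $\omega_n$. It also allows the kicks to create pairs of waves whenever $T(\omega_n+\omega_m)$ is close to a multiple of $2\pi$. For irrational $T/\pi$ these phases are dense on the circle, and the time harmonics of a $\delta$-kick do not decay. Thus infinitely many near resonances must be handled at once.

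## 3 The KINSE model description

The model is
$$
i\partial_\tau\psi=-\tfrac12\partial_x^2\psi+\beta|\psi|^2\psi-k\cos x\;\psi\sum_m\delta(\tau-mT),\tag{1}
$$
with $\psi(x+2\pi)=\psi(x)$ and $\int_0^{2\pi}|\psi|^2dx=1$. We put
$$
u=\sqrt{2\pi}\,\psi=\sum_n\psi_ne^{-inx},\qquad g=\frac{\beta}{2\pi},\qquad \langle u,v\rangle=\frac1{2\pi}\int_0^{2\pi}\bar uv\,dx .
$$
The second moment after $t$ periods is $\sigma(t)=\sum n^2|\psi_n(t)|^2$. One period is the map $\Phi(u)=S_T(e^{ik\cos x}u)$, where $S_\tau$ is the flow of $iu_\tau=-u_{xx}/2+g|u|^2u$.

Fix an integer $s\ge1$. Since $H^s$ is an algebra, Picard iteration shows that $\Phi$ is real analytic in $(u,k,g)$ near $u=1$. It commutes with constant phases. It preserves parity, the $L^2$ norm and the symplectic form $\Sigma(v,v')=\operatorname{Im}\langle v,v'\rangle$.

Let $E^s$ be the space of functions $w=\sum_{n\ge1}w_ne_n$, where $e_n=\sqrt2\cos nx$, with norm $\|w\|_s^2=\sum n^{2s}|w_n|^2$. An even normalized state near the condensate is a phase times $\iota(w)=(1-\|w\|_0^2)^{1/2}+w$, and $\sigma=\|w\|_1^2$. Define analytic maps $F$ and $\vartheta$ by
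$$
\Phi(\iota(w))=e^{-i\vartheta(w,k)}\,\iota(F(w,k)),\qquad \vartheta(0,0)=gT .\tag{2}
$$
The map $F$ preserves $\Sigma$. Indeed, $\iota$ preserves it, and on the unit sphere the phase direction lies in the kernel of $\Sigma$.

At $k=0$ the linearized equation is
$$
i\dot w_n=\tfrac12n^2w_n+g(w_n+\bar w_n).\tag{3}
$$
For $g>-1/4$ it is diagonalized by the symplectic change $b=Bw$,
$$
b_n=\kappa_n\operatorname{Re}w_n+i\kappa_n^{-1}\operatorname{Im}w_n,\qquad\kappa_n^4=1+4g/n^2 .
$$
This gives $i\dot b_n=\omega_nb_n$ with
$$
\omega_n=\tfrac n2\sqrt{n^2+4g}=\tfrac12n^2+g+O(n^{-2}).
$$
For $g>-1/4$ we write $F$ and $\vartheta$ in the variable $b$. Then $dF(0,0)=\operatorname{diag}(\lambda_n)$, where $\lambda_n=e^{-iT\omega_n}$.

We call $\beta>-\pi/2$ *nonresonant* if every nonzero, finitely supported integer vector $\ell$ satisfies
$$
T\,\ell\cdot\omega\notin2\pi\mathbb Z,\qquad \ell\cdot\partial_g\omega\notin\mathbb Z .\tag{4}
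$$
If $n$ is the smallest index with $\ell_n\ne0$, then $\ell\cdot\partial_g\omega$ blows up as $g\downarrow-n^2/4$. Both functions in (4) are therefore analytic and nonconstant. For each $T$, all but countably many $\beta$ are nonresonant.

The pair $T=2$, $\beta=1$ of Fig. 1 in [3] is nonresonant. Here $g=1/2\pi$, so a violation of (4) would read $2g\,\ell\cdot\omega=m$ or $\ell\cdot\partial_g\omega=m$ with $m\in\mathbb Z$. By the same blow-up argument, neither equation is an identity in $g$. Their solutions are thus algebraic numbers, whereas $1/2\pi$ is transcendental.

## 4 Results for KINSE model

**Theorem.** *Let $T>0$, let $\beta_0>-\pi/2$ be nonresonant, and let $r,s\ge1$ be integers. There are an open interval $J\ni\beta_0$ and constants $C,\varepsilon_0>0$ with the following property.*

*Let $0<\varepsilon<\varepsilon_0$ and $|k|\le\varepsilon$. Let $\psi(0)$ be even and normalized, with $|\psi_n(0)|\le\varepsilon^{|n|}$ for $n\ne0$. Then for all $\beta\in J$ outside a set of measure at most $C\varepsilon^{1/4}\ln(1/\varepsilon)$, and for all $0\le t\le\varepsilon^{-r}$,*
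$$
\sigma(t)\le C\varepsilon^2,\qquad|\psi_n(t)|\le C\varepsilon^{|n|}\ \ (|n|\le r),\qquad\sum_{|n|>r}n^{2s}|\psi_n(t)|^2\le C\varepsilon^{2r+2}.\tag{5}
$$
*Moreover, there are an integer $R=R(r,s)$, a vector $\Omega\in\mathbb R^R$, an analytic map $Q:\mathbb T^R\to H^s$ and phases $\phi_t$ such that, on the same times,*
$$
\|\psi(t)-e^{i\phi_t}Q(t\Omega)\|_{H^s}\le C\varepsilon^{r+1}.\tag{6}
$$

The excluded set may depend on $\varepsilon$, $k$ and $\psi(0)$. The case of [3] is the uniform state $\psi_n(0)=\delta_{n0}$, for which we take $\varepsilon=k$.

**Corollary.** *Start from the uniform state. For every $T>0$, almost every $\beta>-\pi/2$ and every $r$, there is $C$ such that the set of $k>0$ with*
$$
\max_{t\le k^{-r}}\sigma(t)\le Ck^2
$$
*has Lebesgue density one at $k=0$.*

The range of $\beta$ cannot be enlarged.

**Proposition.** *Start from the uniform state, with $T>0$ and $\beta<-\pi/2$. There are $c,C>0$ such that, for every small $k>0$, one has $\sigma(t)\ge c$ at some $t\le C\ln(1/k)$.*

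The proof of the Theorem occupies Sections 5 to 8. Throughout it,
$$
R=2r(s+1)+2 .
$$
Constants depend only on $T,\beta_0,r,s$. We also write $J$ for the corresponding interval of $g$, and shrink it finitely many times.

## 5 Approximate KAM torus

Introduce complex variables $z_1,\dots,z_R$ and put $I_j=|z_j|^2$. Give $k$ weight 1, and give $z_j$ and $\bar z_j$ weight $j$. A formal series with values in $E^s$ is called *filtered* if its part of weight $p$ contains only modes $n\le p$.

If $W$ is filtered, so is $F(W,k)$. Indeed, products and the kick preserve the property that the degree in $x$ is at most the weight. Between kicks, the part of weight $p$ solves the linearized equation, which does not mix modes, with a source made of products of lower weight parts.

**Lemma 1.** *Assume the first condition in (4). There are a filtered series $W(z,k)$ and real series*
$$
\Omega_j(I,k)=T\omega_j+\dots,\qquad\mu(I,k)=gT+\dots,\qquad\chi(z,k)=0+\dots,
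$$
*where dots denote terms of positive weight, such that, with $(Nz)_j=e^{-i\Omega_j}z_j$,*
$$
F(W(z),k)=W(Nz),\qquad\vartheta(W(z),k)=\mu+\chi(Nz)-\chi(z).\tag{7}
$$
*At $k=0$ the part of $W$ linear in $z,\bar z$ is $\sum z_je_j$.*

*Proof.* First seek $(Nz)_j=\Lambda_j(I,k)z_j$ with complex $\Lambda_j=\lambda_j+\dots$, and proceed by induction on the weight. The coefficient of $k^cz^a\bar z^{a'}e_n$ in $W$ enters the first equation multiplied by $\lambda_n-\lambda^{a-a'}$.

By (4), this factor vanishes only for monomials $z_nI^{a'}k^c$ with $n\le R$. The monomial $z_ne_n$ is given coefficient one, and its equation holds automatically. For the other such monomials we set the coefficient of $W$ to zero and solve for the coefficient of $I^{a'}k^c$ in $\Lambda_n$. All remaining terms in these equations are known from earlier steps. The sources are filtered, so $W$ is filtered.

To show that $|\Lambda_j|=1$, let $W^{(\ell)}$ collect the monomials with $a-a'=\ell$. The average of $\Sigma(W,\partial W/\partial\arg z_j)$ over all arguments is
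$$
\sum_\ell\ell_j\|W^{(\ell)}\|_0^2=I_j\,\bigl(1+h_j(I,k)\bigr),
$$
where $h_j$ has no constant term. The symplectic map $F$ changes the form $\Sigma(b,db)$ by an exact form, so this average is the same for $W$ and for $F(W)=W\circ N$. Hence
$$
|\Lambda_j|^2\bigl(1+h_j(|\Lambda|^2I,k)\bigr)=1+h_j(I,k).
$$
Suppose that $p$ is the lowest weight occurring in any $|\Lambda_j|^2-1$. Then $h_j(|\Lambda|^2I,k)-h_j(I,k)$ has only weights above $p$, which contradicts the identity. Thus $\Lambda_j=e^{-i\Omega_j}$ with $\Omega_j$ real.

The second equation in (7) is also solved by induction on the weight. Monomials with $a=a'$ go into $\mu$. The others go into $\chi$, with divisors $\lambda^{a-a'}-1\ne0$. The solution is unique and therefore real. ∎

Only finitely many coefficients of these series will be used. They involve finitely many divisors, so they are analytic in $g$ on a small interval $J$. The identities between them hold on all of $J$ by continuity, since (4) holds on a dense set.

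For numerical values of $z$ and $k$, every series below is understood to be truncated at weight $2R$. The map $N$ is then the exact rotation by the truncated $\Omega_j$. When $|k|\le\varepsilon$ and $z_j=O(\varepsilon^j)$, a monomial of weight $p$ is $O(\varepsilon^p)$. By analyticity, (7) then holds up to $O(\varepsilon^R)$.

We now pass the torus through the initial state $b(0)$, whose components are $O(\varepsilon^n)$. Put $z_j=\varepsilon^j\zeta_j$. Since $W$ is filtered, the equations $W_j(z,k)=b_j(0)$ for $j\le R$ take the form
$$
\zeta_j+p_j+O(\varepsilon)=\varepsilon^{-j}b_j(0).
$$
Here $p_j$ is a polynomial in $k/\varepsilon$ and in the $\zeta_i,\bar\zeta_i$ with $i<j$. Without the $O(\varepsilon)$ term this system is triangular. The implicit function theorem gives a solution $z^0$ with $\zeta$ and $\partial_g\zeta$ bounded. The modes $n>R$ of both $W(z^0)$ and $b(0)$ are $O(\varepsilon^{R+1})$, so
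$$
\|b(0)-W(z^0)\|_s=O(\varepsilon^{R+1}).\tag{8}
$$

From now on $\Omega$ and $\mu$ are evaluated at $z^0$ along the orbit, and $\nu=2gT-\mu$. In $C^1(J)$ we have
$$
\Omega_j=T\omega_j+O(\varepsilon),\qquad\nu=gT+O(\varepsilon).\tag{9}
$$
The approximate orbit is $z_j(t)=z_j^0e^{-i\theta_j}$ with $\theta=t\Omega$.

## 6 Linearized dynamics near the torus

A real-linear operator has the form $y\mapsto ay+q\bar y$, and its *entries* are those of the matrices $a$ and $q$. A *band series* is a formal series in $z,\bar z,k$ in which each coefficient has finite bandwidth and bounded entries. We write $M\equiv M'$ if each coefficient of $M-M'$ has entries $O(1/n)$ in row $n$. Let
$$
U=e^{-iT\hat n^2/2}e^{ik\cos x}
$$
be the linear rotator, compressed to the modes under consideration.

**Lemma 2.** *The operator $\mathcal L(z)=dF(W(z),k)$ is a band series, and $\mathcal L\equiv e^{i(\vartheta-2gT)}U$.*

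This is a linearized form of the known smoothing property of the cubic equation [16].

*Proof.* Let $u(\tau)$ be the solution starting from $e^{ik\cos x}\iota(B^{-1}W)$. Its coefficients are cosine polynomials in $x$, smooth in $\tau$. The mean of $|u|^2$ is exactly one. The variation $v$ obeys
$$
iv_\tau=(\hat n^2/2+2g)v+2g(|u|^2-1)v+gu^2\bar v .
$$
Write $v(\tau)=e^{-i\tau(\hat n^2/2+2g)}\mathcal V(\tau)v(0)$, so that $\dot{\mathcal V}=M\mathcal V$.

For large $n$, the entries of each coefficient of $M$ are of two types:
$$
f(\tau)e^{i\tau(n^2-m^2)/2}\quad(m\ne n),\qquad f(\tau)e^{i\tau(n^2+m^2)/2}.
$$
Here $|n-m|$ is bounded and $f$ belongs to a finite list of smooth functions. The diagonal of the first type is absent because $|u|^2-1$ has mean zero. Integration by parts gives
$$
\mathcal M(\tau):=\int_0^\tau M\,d\tau'\equiv0 .
$$
The weight zero part of $M$ does not mix modes. By induction on the weight, $\mathcal V$ is therefore a band series. Hence
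$$
\mathcal V(T)-1=\mathcal M(T)\mathcal V(T)-\int_0^T\mathcal MM\mathcal V\,d\tau\equiv0,
$$
and $d\Phi\equiv e^{-2igT}U$.

In differentiating (2), the variations of $\vartheta$ and of the zero mode change only finitely many entries of each coefficient. Finally, $B$ does not mix modes and equals $1+O(n^{-2})$. ∎

We next separate the directions tangent to the torus. Let $\Pi(z)$ be the projection along the range of $dW(z)$ onto its $\Sigma$-orthogonal complement. At weight zero it projects onto the modes $n>R$, so it is a well-defined formal series. Each coefficient of $1-\Pi$ has finitely many nonzero entries.

For $\xi\in\mathbb C^R$, identified with the first $R$ modes, and $y$ in the modes $n>R$, set
$$
G(z)(\xi+y)=dW(z)\,\xi+\Pi(z)e^{i\chi(z)}y .
$$
This is a band series. It equals $1$ at weight zero, and $G\equiv e^{i\chi}$.

Differentiating (7) shows that $\mathcal L$ maps the tangent space at $z$ onto that at $Nz$. Being symplectic, it also maps complement to complement. Therefore
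$$
\mathcal L(z)G(z)=G(Nz)\,\bigl(dN(z)\oplus A(z)\bigr)\tag{10}
$$
for a band series $A$ on the modes $n>R$. It has three properties:

1. Its weight zero part is $\operatorname{diag}(\lambda_n)$.
2. By Lemma 2 and the second identity in (7), $A\equiv e^{-i\nu}U$.
3. It carries the form $\Sigma_z(y,y')=\Sigma(G(z)y,G(z)y')$ to $\Sigma_{Nz}$.

We now truncate and evaluate on the torus, writing $A(\theta)$ and $\Sigma_\theta$. Identities between band series then hold up to $O(\varepsilon^R)$ in operator norm, both on $E^0$ and on $E^s$. In particular $\Sigma_\theta=\Sigma+O(\varepsilon)$ and
$$
\Sigma_{\theta+\Omega}(Ay,Ay')=\Sigma_\theta(y,y')+O(\varepsilon^R)\|y\|_0\|y'\|_0 .\tag{11}
$$

A *band family* will mean a trigonometric polynomial in $\theta$ with matrix values, whose degree and bandwidth are bounded in terms of $R$ only. Put $\delta_n=e^{-iTn^2/2}$. Properties 1 and 2 give
$$
A(\theta)=e^{-i\nu}U+\operatorname{diag}(\lambda_n-e^{-igT}\delta_n)+P_1(\theta)+O(\varepsilon^R),\tag{12}
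$$
where $P_1$ is a band family with entries $O(\varepsilon/n)$.

## 7 Localization and pair resonances

In this section, remainders $O(\varepsilon^R)$ are measured in operator norm on $E^0$.

Let $n_*=\lceil\varepsilon^{-1/2}\rceil$. On the modes $n>n_*$ put $D_0=\operatorname{diag}(\delta_n)$ and $U_*=D_0e^{ikC_*}$, where $C_*$ is the compression of $\cos x$ to these modes. Then
$$
A(\theta)=\Bigl(\operatorname{diag}(\lambda_n)_{R<n\le n_*}\oplus e^{-i\nu}U_*\Bigr)+P_2(\theta)+O(\varepsilon^R),\tag{13}
$$
where $P_2$ is a band family with entries $O(\varepsilon^{1/2}/n)$.

Indeed, in rows $n\le n_*+C$ both $A$ and the operator in brackets equal $\operatorname{diag}(\lambda_n)+O(\varepsilon)$, and $\varepsilon\le C\varepsilon^{1/2}/n$ there. In higher rows the Taylor polynomials of order $R$ of $U$ and $U_*$ agree. There we use (12) and the bound $n^{-2}\le\varepsilon^{1/2}/n$.

The advantage of (13) is that $U_*$ does not depend on $g$. We first diagonalize it, using separation of resonant sites, a standard device in small divisor problems.

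**Lemma 3.** *Let $T/\pi$ be irrational. There are a unitary $V$ and real numbers $\alpha_n$, all independent of $g$, such that*
$$
V^{-1}U_*V=\operatorname{diag}(e^{-i\alpha_n})+O(\varepsilon^R).
$$
*Up to $O(\varepsilon^R)$, the matrix $V$ has bounded entries and bandwidth bounded in terms of $R$.*

*Proof.* Call $(n,m)$ resonant if $|\delta_n-\delta_m|<\varepsilon^{1/4}$. Suppose the operator has been conjugated to $D_0e^{i(Z+P)}+O(\varepsilon^R)$, where $Z$ and $P$ are Hermitian band matrices. Suppose also that $Z=O(\varepsilon)$ is supported on resonant pairs and that $P=O(\eta)$ with $\eta\le\varepsilon$. Initially $Z=0$ and $P=kC_*$.

Define $K_{nm}=P_{nm}/(\bar\delta_n\delta_m-1)$ on nonresonant pairs, and $K_{nm}=0$ otherwise. Then $K$ is Hermitian and $K=O(\eta\varepsilon^{-1/4})$. Conjugation by $e^{iK}$ gives
$$
D_0\,e^{-iD_0^{-1}KD_0}\,e^{i(Z+P)}\,e^{iK}.
$$
In the Baker-Campbell-Hausdorff series, the linear terms cancel the nonresonant part of $P$. We add the resonant part to $Z$. Every commutator contains a factor of size $O(\eta\varepsilon^{-1/4})$ and another of size $O(\varepsilon^{3/4})$. Truncating the series with error $O(\varepsilon^R)$ gives a new Hermitian band matrix $P=O(\eta\varepsilon^{1/2})$. After $2R$ steps only $D_0e^{iZ}+O(\varepsilon^R)$ remains.

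Suppose a site $n$ is resonant with two distinct sites $n+j_1$ and $n+j_2$ within the bandwidth of $Z$, with $j_1,j_2\ne0$. Then $T(nj_i+j_i^2/2)=O(\varepsilon^{1/4})$ modulo $2\pi$ for $i=1,2$. Eliminating $n$ gives
$$
\tfrac12Tj_1j_2(j_1-j_2)=O(\varepsilon^{1/4})\pmod{2\pi}.
$$
The $j_i$ are bounded and $T/\pi$ is irrational, so this is impossible for small $\varepsilon$.

Hence $D_0e^{iZ}$ is a direct sum of unitary blocks of size at most two, and a band unitary diagonalizes it. The product of this unitary with the matrices $e^{iK}$ is the required $V$. ∎

For irrational $T/\pi$ we conjugate (13) by $1\oplus V$, which preserves $\Sigma$, and put $\rho_n=1/n$. Entries of the perturbation with an index above $\varepsilon^{-R}$ are moved into the remainder.

For rational $T/\pi$ we take $V=1$, define $\alpha_n\in[0,2\pi)$ by $e^{-i\alpha_n}=\delta_n$, and put $\rho_n=1/\min(n,n_*)$. The kick is then moved into the perturbation, which is allowed because $\varepsilon\le C\varepsilon^{1/2}\rho_n$.

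In both cases, keeping the letter $A$ for the conjugated operator,
$$
Ay=(D+p)y+q\bar y+O(\varepsilon^R)y,\qquad D=\operatorname{diag}(e^{-i\varphi_n}).\tag{14}
$$
Here $p$ and $q$ are band families with entries $O(\varepsilon^{1/2}\rho_n)$, and
$$
\varphi_n=T\omega_n\quad(n\le n_*),\qquad\varphi_n=\nu+\alpha_n\quad(n>n_*).
$$
The term $q\bar y$ creates pairs. To remove it, we impose
$$
\bigl|e^{i(\varphi_n+\varphi_m+\ell\cdot\Omega)}-1\bigr|\ge\varepsilon^{1/4}\rho_n\tag{15}
$$
for all $n,m>R$ with $|n-m|\le L$ and all $\ell\in\mathbb Z^R$ with $|\ell|\le L$. In the irrational case we impose it only for $n\le\varepsilon^{-R}+L$. The constant $L=L(R)$ is fixed in the proof of Lemma 5.

**Lemma 4.** *If $J$ is small enough, (15) holds for all $g\in J$ outside a set of measure $O(\varepsilon^{1/4}\ln(1/\varepsilon))$.*

*Proof.* By (9), the derivative of $\varphi_n+\varphi_m+\ell\cdot\Omega$ in $g$ is
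$$
T(\gamma_n+\gamma_m+\ell\cdot\partial_g\omega)+O(\varepsilon),
$$
where each $\gamma_n$ is either $\partial_g\omega_n$ or $1$. Since $n,m>R$ and $\ell$ involves only the first $R$ frequencies, (4) shows that the bracket does not vanish at $g_0=\beta_0/2\pi$.

Also $\partial_g\omega_n\to1$ uniformly on $J$. The possible brackets thus form a compact family of continuous functions, none vanishing at $g_0$. On a small interval $J$ they are uniformly bounded above and away from zero in modulus. Each inequality (15) therefore fails on a set of measure $O(\varepsilon^{1/4}\rho_n)$.

For each $n$ there are boundedly many choices of $m$ and $\ell$. In the irrational case, summing $1/n$ up to $\varepsilon^{-R}+L$ gives the claim. In the rational case we sum up to $n_*+L$. The remaining conditions are bounded in number, because $\alpha_n$ takes finitely many values. ∎

**Lemma 5.** *Under (15), every product $A(\theta+(t-1)\Omega)\cdots A(\theta)$ with $t\le\varepsilon^{-R}$ has norm at most $C$ on $E^0$.*

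*Proof.* A superscript $+$ denotes the shift $\theta\to\theta+\Omega$, and a bar denotes entrywise conjugation. Put
$$
Yy=y+X(\theta)\bar y,\qquad c=D+p+q\bar X .
$$
By (14), the identity $AY=Y^+c+O(\varepsilon^R)$ holds if $X$ is bounded and solves, up to $O(\varepsilon^R)$, the Riccati equation
$$
X^+\bar D-DX=q+pX-X^+\bar p-X^+\bar qX .\tag{16}
$$
On the $(n,m)$ entry of the $\ell$-th Fourier coefficient, the left side is multiplication by $e^{i(\ell\cdot\Omega+\varphi_m)}-e^{-i\varphi_n}$. Its modulus is the left side of (15).

Start with $X_0=0$. Define $X_{j+1}$ by inserting $X_j$ on the right of (16) and dividing. We make $4R$ such steps. The degrees and bandwidths that occur are bounded in terms of $R$ alone, and we choose $L$ larger than all of them. Every term on the right contains $p$ or $q$, so in the irrational case it vanishes in rows above $\varepsilon^{-R}+L$. Thus (15) covers every division.

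The factor $\rho_n$ in $p$ and $q$ cancels the factor $\rho_n$ in (15). By induction, uniformly in the entries,
$$
X_j=O(\varepsilon^{1/4}),\qquad X_{j+1}-X_j=O(\varepsilon^{(j+1)/4}).
$$
Hence $X=X_{4R}$ solves (16) up to $O(\varepsilon^R)$.

Now consider the real quadratic form
$$
H_\theta(y)=\Sigma_\theta\bigl(Yy,\,Y(iy)\bigr)=\bigl(1+O(\varepsilon^{1/4})\bigr)\|y\|_0^2 .
$$
The operator $c$ is complex linear. Therefore (11) gives
$$
H_{\theta+\Omega}(cy)=\bigl(1+O(\varepsilon^R)\bigr)H_\theta(y).
$$
So $(Y^+)^{-1}AY$ has norm $1+O(\varepsilon^R)$ between the norms defined by $H_\theta$ and $H_{\theta+\Omega}$. A product of at most $\varepsilon^{-R}$ such factors is bounded. ∎

Since $V$ is unitary, Lemma 5 also holds for the original band family $A$ of Section 6.

## 8 Energy flow in the nonlinear evolution

*Proof of the Theorem.* Let $g$ satisfy (15). A product of $t\le\varepsilon^{-R}$ factors $A$ has bandwidth at most $Ct$ and bounded norm on $E^0$. Split its input into the modes $n\le2Ct$ and dyadic blocks above them. The first part is sent into modes $n\le3Ct$. Each higher block is sent into modes of comparable size. Hence the norm of the product on $E^s$ is $O((1+t)^s)$.

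The map $N$ is a rotation whose angles depend only on the conserved $I_j$. Products of $t$ consecutive factors $dN$ are therefore $O(1+t)$.

Write the exact solution as
$$
b(t)=W(z(t))+G(z(t))\,v_t .
$$
By (8), $\|v_0\|_s=O(\varepsilon^R)$. As long as $v_t$ is small, (7), (10) and Taylor's formula in $E^s$ give
$$
v_{t+1}=(dN\oplus A)\,v_t+O\bigl(\varepsilon^R+\|v_t\|_s^2\bigr).
$$
Summing this recursion, we obtain
$$
\|v_t\|_s\le C(1+t)^{s+1}\Bigl(\varepsilon^R+\max_{t'<t}\|v_{t'}\|_s^2\Bigr).
$$
Suppose $t\le\varepsilon^{-r}$ and $\|v_{t'}\|_s\le\varepsilon^{R/2}$ for all $t'<t$. Then the right side is at most
$$
C\varepsilon^{R-r(s+1)}=C\varepsilon^{R/2+1}\le\varepsilon^{R/2}.
$$
By induction, $\|v_t\|_s\le\varepsilon^{R/2}\le\varepsilon^{r+1}$ on the whole time interval.

This proves (6), with $Q=\iota(B^{-1}W)/\sqrt{2\pi}$ evaluated on the torus. The bounds (5) follow because $W$ is filtered. ∎

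The order of the bound on $\sigma$ is exact. For the uniform state, the weight one part of $W$ is $(z_1+b_*)e_1$, where
$$
b_*=\frac{\lambda_1}{1-\lambda_1}\,\frac{ik}{\sqrt2\,\kappa_1},\qquad z_1^0=-b_*+O(k^2).
$$
Thus, uniformly for $t\le k^{-r}$,
$$
\sigma(t)=\frac{k^2}{2}\,\frac{\sin^2(t\Omega_1/2)}{\sin^2(T\omega_1/2)}\left(1-\frac{4g}{1+4g}\sin^2\frac{t\Omega_1+T\omega_1}{2}\right)+O(k^3).\tag{17}
$$
This is an oscillation of the type found in the Bogoliubov approximation [6,7], with the renormalized frequency $\Omega_1$.

*Proof of the Corollary.* For each $r$, countably many intervals $J$ cover the nonresonant values of $\beta$. Fix one of them, with its constant $C$. Let $f_j(\beta)$ be the fraction of $k\in[2^{-j-1},2^{-j}]$ for which the bound fails. The failure set is measurable, because $\sigma(t)$ is continuous in $(\beta,k)$.

The Theorem and Fubini's theorem give $\int_Jf_j\,d\beta=O(2^{-j/5})$. Hence $\sum_jf_j(\beta)$ is finite for almost every $\beta\in J$, and $f_j(\beta)\to0$. ∎

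*Proof of the Proposition.* This is the usual modulational instability, and we argue in the variable $w$ with $s=1$. Let $\mathcal T$ be the time $T$ map of (3). Then
$$
F(w,k)=\mathcal T(w+ik\cos x)+O(k^2+\|w\|_1^2).
$$
For $g<-1/4$ the first mode is hyperbolic. Its eigenvectors, in real and imaginary parts, are $(1,\pm\sqrt{-1-4g})$. The affine part of $F$ thus has a fixed point $w_*=O(k)$ in this mode. Since $i\cos x$ is not an eigenvector, $w_*$ has an unstable component of size at least $c_1k$.

Split $y=w-w_*$ into its finite-dimensional unstable part $y^u$ and the rest $y^c$. Choose an equivalent norm in which $\mathcal T$ expands $y^u$ by at least $a_1$ and $y^c$ by at most $a_2$, with $a_1>a_2>1$. We have
$$
y_{t+1}=\mathcal Ty_t+O(k^2+\|y_t\|^2).
$$
Initially $\|y^u\|\ge c_1k$ and $\|y^c\|\le C_1\|y^u\|$.

While these inequalities hold and $\|y\|\le\delta$, the error is $O(k+\delta)\|y^u\|$. For a small fixed $\delta$ and small $k$, both inequalities persist, and $\|y^u\|$ grows by a factor at least $a_2$ at each kick. So $\|y\|$ exceeds $\delta$ within $C\ln(1/k)$ kicks, and at that time $\sigma=\|w\|_1^2\ge c$. ∎

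## 9 Discussion

In this work the weak kick side of the chaos border proposed in [3] is established for the full equation (1), on times longer than any power of $1/k$. The nonlinearity may be large, no modes are discarded, and no arithmetic condition is placed on the period. At $T=4\pi$, most values of $\beta>-\pi/2$ replace the ballistic growth of Section 2 by the bounded oscillation (17).

Two facts make the proof work. A short wave feels the long waves only through their conserved mass, up to corrections of order $1/n$. The pair resonances at momentum $n$ can therefore be avoided by removing a set of $\beta$ whose measure is a small multiple of $1/n$, and the sum over momenta costs only a logarithm. Some exclusion is necessary. If $T\omega_1\in2\pi\mathbb Z$, linearization gives $\sigma(t)/k^2\to t^2/2$ as $k\to0$ at each fixed $t$, so no uniform bound $Ck^2$ can hold.

The result has definite limits. It concerns even initial states and finite times, and it does not construct an exact invariant torus. The threshold $\varepsilon_0$ is not computed, so the particular value $k=0.3$ used in [3] is not certified. Localization at strong kicks with weak nonlinearity, and the subdiffusive growth above the border, remain supported only by numerical evidence.
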